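\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Fractional primitive equations: a short proof]{A short proof of the sharp well-posedness threshold for the primitive equations with fractional horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pa{\partial}
\def\La{\Lambda}
\def\dd{\,\mathrm{d}}
\def\ddt{\frac{\mathrm d}{\mathrm dt}}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\HH{\mathrm H}
\def\cI{\mathcal I}
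\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}

\begin{document}

\begin{abstract}
Abdo, Lin and Tan showed that the two-dimensional primitive equations with horizontal dissipation of order $\alpha$ pass from ill-posedness to well-posedness at $\alpha=1$, and that large solutions are global for $\alpha\ge\frac65$. Lin and Tan recently extended the global result to all $\alpha>1$ by a paraproduct analysis.

We give a short, self-contained proof of these results. Once the vorticity is bounded, the momentum equation can be read as a linear fractional heat equation with a first-order term whose coefficients are bounded. For $\alpha>1$, Duhamel's formula then gives a global Lipschitz bound on the horizontal velocity, and two energy estimates propagate regularity of every order. Ill-posedness follows from a power series in time. We also obtain uniqueness of strong solutions for every $\alpha>1$ with no additional regularity.
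\end{abstract}

\maketitle

\section{Introduction}

\subsection{The primitive equations}
The ocean and the atmosphere are thin layers, and their large-scale motion is close to hydrostatic balance. Imposing this balance in place of the vertical momentum equation gives the \emph{primitive equations} (PE); see \cite{AG,LiTiti} for derivations from the Navier--Stokes equations. In the PE the vertical velocity is recovered from incompressibility, at the cost of one horizontal derivative.

Horizontal viscosity compensates for this loss. Strong solutions are global with full viscosity \cite{CT} and with horizontal viscosity alone \cite{CLT}. Without viscosity, the equations are ill-posed in Sobolev spaces \cite{Renardy,HN}, and smooth solutions can blow up \cite{CINT,Wong}.

\subsection{Fractional dissipation}
To measure how much dissipation is needed, Abdo, Lin and Tan \cite{ALT} introduced the system
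\begin{equation}\label{FPE}
 u_t+uu_x+wu_z+p_x+\nu\La^\alpha u=0,\qquad p_z=0,\qquad u_x+w_z=0,\qquad w|_{z=0,1}=0
\end{equation}
on $\Omega=\T\times(0,1)$. Here $\T=\R/\Z$, $\nu>0$ and $\La=(-\pa_x^2)^{1/2}$. They found that the critical exponent is $\alpha=1$, as for the fractional Burgers equation \cite{KNS}. The hydrostatic vorticity $\omega=u_z$ obeys a maximum principle, and the large-data theory has been built on this fact in three steps.
\begin{itemize}
\item In \cite{ALT}, solutions are continued as long as $\La^{(3-\alpha)/2}\omega\in L^2_tL^2$. Anisotropic energy estimates verify this criterion for $\alpha\ge\frac65$.
\item Tan and Ye \cite{TY} verified it for $\alpha\ge\alpha_0\approx1.1108$, by iterating interpolation estimates that use $\|\omega\|_{L^\infty}$. They also weakened the smallness assumption at $\alpha=1$.
\item Lin and Tan \cite{LT} reached every $\alpha>1$ for classical solutions, with the simplest proof we know of. They establish a trilinear estimate by a symmetric--antisymmetric splitting, Bony's decomposition and an endpoint commutator bound. They deduce the criterion from it, and then apply the local and continuation theory of \cite{ALT}.
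\end{itemize}

\subsection{Main results}
We use the solution classes of \cite{ALT}. Write $\sigma=\frac\alpha2$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$. Let $\HH$ be the space of $f\in L^2(\Omega)$ with $\int_0^1f\dd z=0$, and set
\[
 E_k(u)=\sum_{j=0}^k\|\La^{j\sigma}\pa_z^{k-j}u\|^2,\qquad
 X_k=\Big\{u\in\HH:\ \|u\|_{X_k}^2:=\sum_{j=0}^kE_j(u)<\infty\Big\}.
\]

\begin{definition}
Let $k\ge1$. A \emph{solution of order $k$} on $[0,T]$ is a distributional solution of \eqref{FPE} with
\[
 u\in C([0,T];\HH)\cap L^\infty(0,T;X_k),\qquad \La^\sigma u\in L^2(0,T;X_k),\qquad \omega\in L^\infty((0,T)\times\Omega),
\]
and with $u\in C([0,T];X_2)$ if $k\ge2$. Solutions of order $1$, $2$ and $k\ge3$ are called \emph{strong}, \emph{classical} and \emph{smooth}, respectively.
\end{definition}

For $\alpha\ge1$, all terms in \eqref{FPE} are then square integrable, so the equations hold almost everywhere. By an \emph{unstable shear flow} we mean a real-analytic $U:[0,1]\to\R$ together with a number $\gamma>0$ such that
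\begin{equation}\label{eq:chi}
 \chi(z):=(U(z)-i\gamma)\int_0^z(U(y)-i\gamma)^{-2}\dd y\qquad\text{vanishes at }z=1.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\nu>0$.
\begin{enumerate}
\item[(a)] Unstable shear flows exist for every $\gamma>0$. Let $(U,\gamma)$ be any of them, and suppose that $0<\alpha<1$, or that $\alpha=1$ and $\gamma>\nu$. Let $s\ge0$. The linearization of \eqref{FPE} at $U$ has a solution that starts in $H^s$ and lies outside $H^s$ for all $t>0$. Moreover, for large $n$ there are $a_n>0$ and real-analytic solutions $u_n$ of \eqref{FPE} on $[0,t_n]$, with $t_n=O(n^{-1}\log n)$, such that
\begin{equation}\label{eq:ill}
 u_n(0)=U+a_n\Re(\chi'e^{2\pi inx})\to U\ \text{ in }C^\infty(\overline\Omega),\qquad
 \frac{\|\omega_n-U'\|_{L^2((0,t_n)\times\Omega)}}{\|\omega_n(0)-U'\|_{H^s(\Omega)}}\to\infty.
\end{equation}
\item[(b)] Let $1<\alpha\le2$, $k\ge1$, $u_0\in X_k$ and $\omega_0=\pa_zu_0\in L^\infty$. For every $T>0$ there is exactly one solution of order $k$ on $[0,T]$ with $u(0)=u_0$.
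\item[(c)] Let $\alpha=1$. There is an absolute constant $c>0$ such that every $u_0\in X_2$ with $E_2(u_0)^{1/2}+\|\omega_0\|_{L^\infty}\le c\nu$ generates exactly one global classical solution.
\end{enumerate}
In {\rm(b)} and {\rm(c)}, the map $u_0\mapsto u$ is Lipschitz from $L^2$ to $C([0,T];L^2)$ on sets of such data with $\|u_0\|_{X_k}+\|\omega_0\|_{L^\infty}$ bounded, where $k=2$ in {\rm(c)}.
\end{theorem}

Table~\ref{tab} matches these statements with those of \cite{ALT}.

\renewcommand{\arraystretch}{1.3}
\begin{table}[ht]
\caption{The three regimes}\label{tab}
\begin{tabular}{llll}
\hline\hline
Regime & Conclusion & Theorems in \cite{ALT} & Proof here\\ \hline\hline
$0<\alpha<1$ & Ill-posed & 3.3, 3.4 & Section \ref{sec:super}\\ \hline
$\alpha=1$, large shear & Ill-posed & 5.1, 5.2 & Section \ref{sec:critill}\\
$\alpha=1$, small data & Globally well-posed & 5.9 & Section \ref{sec:critwell}\\ \hline
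$1<\alpha\le2$ & Globally well-posed & 4.2, 4.3, 4.7--4.11, 4.15, 4.16 & Section \ref{sec:sub}\\ \hline\hline
\end{tabular}
\end{table}

The proof of (b) rests on one observation. If $|\omega|\le M$, then $|u|\le M$. Since $|w|\le\|u_x\|_{L^\infty}$, we get
\[
 \|uu_x+w\omega\|_{L^\infty}\le2M\|u_x\|_{L^\infty}.
\]
The pressure only subtracts the vertical mean of this expression. Duhamel's formula therefore gives
\begin{equation}\label{eq:idea}
 \|u_x(t)\|_{L^\infty}\le\frac{CM}{(\nu t)^{1/\alpha}}+CM\int_0^t\frac{\|u_x(\tau)\|_{L^\infty}}{(\nu(t-\tau))^{1/\alpha}}\dd\tau .
\end{equation}
This inequality is \emph{linear}, and its kernel is locally integrable exactly when $\alpha>1$. Hence $u_x\in L^1(0,T;L^\infty)$ for every $T$, before any derivative of $\omega$ has been estimated. The energy estimates then become linear too, and one computation covers all $k$. No separate local theory, continuation criterion, frequency decomposition or fractional commutator estimate is needed.

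For (a), we solve the equation by a power series on a time interval independent of the frequency, and then take the amplitude small. This replaces the abstract instability framework of \cite{HN} and the resolvent estimates used in \cite{ALT}. For (c), we follow the energy method of \cite{ALT}. The borderline Leibniz rule on which it depends turns out to follow from Hardy's inequality.

Several ingredients are borrowed. The maximum principle, the energies $E_k$ and the difference estimate of Section~\ref{sec:uniq} come from \cite{ALT}. Making the estimates depend on $\omega$ only through its supremum is also the aim of \cite{TY,LT}. Inequalities like \eqref{eq:idea} are classical for subcritical fractal conservation laws \cite{DGV}, and semigroup bounds in anisotropic $L^\infty$ spaces were applied to the fully viscous PE in \cite{GGHHK}. Deducing failure of Lipschitz dependence from the linearized problem is a known device; see \cite{GN} and the introduction of \cite{HN}. To our knowledge, \eqref{eq:idea} has not been used for \eqref{FPE}. Unconditional uniqueness of strong solutions for $1<\alpha<\frac32$ also appears to be new.

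\begin{remark}
In \cite[Theorems 3.4 and 5.2]{ALT} the initial perturbation of the vorticity is written as $\chi''e^{2\pi inx}$. We take its real part and include a small amplitude, as in \cite{HN}, on which those theorems rest. For real data of amplitude one, the maximum principle would keep the quotient in \eqref{eq:ill} bounded. We do not reprove the stronger, H\"older form of inviscid ill-posedness in \cite{HN}, or the refinement of (c) in \cite{TY}.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:pre} lists the tools. Sections~\ref{sec:super}, \ref{sec:sub} and~\ref{sec:crit} treat $\alpha<1$, $\alpha>1$ and $\alpha=1$ in turn. Appendix~\ref{app} justifies an energy identity for rough solutions of a transport equation.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
In a mixed norm the rightmost variable is integrated first, so $\|f\|_{L^2_zL^\infty_x}^2=\int_0^1\|f(\cdot,z)\|_{L^\infty}^2\dd z$. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. The symbol of $\La$ is $2\pi|n|$, so $\|\La^af\|\le\|\La^bf\|$ for $0<a\le b$. Put
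\[
 \PP f=f-\int_0^1f\dd z,\qquad \cI f=\PP\int_0^zf .
\]
Then $\cI\pa_z=\PP$ and $|\cI f|\le\int_0^1|f|\dd z$. For $u\in\HH$, system \eqref{FPE} is equivalent to
\begin{equation}\label{eq:proj}
 u_t+\nu\La^\alpha u=-\PP(uu_x+w\omega),\qquad w=-\int_0^zu_x ,
\end{equation}
with pressure $p=-\int_0^1u^2\dd z$. Since $u$ and $u_x$ have zero vertical mean,
\begin{equation}\label{eq:vert}
 u=\cI\omega,\qquad \|u\|_{L^\infty}\le\|\omega\|_{L^\infty},\qquad
 \|u_x\|_{L^2_xL^\infty_z}^2\le2\|u_x\|\|\omega_x\|\le2\|\omega_x\|^2 .
\end{equation}

We use two standard interpolation inequalities; see, e.g., \cite[Chapter 13]{Taylor}. The first is Moser's inequality, on $(0,1)$ or on $\Omega$:
\begin{equation}\label{eq:moser}
 \|\pa^af\,\pa^bg\|_{L^2}\lesssim\|f\|_{L^\infty}\|g\|_{H^m}+\|f\|_{H^m}\|g\|_{L^\infty},\qquad |a|+|b|\le m.
\end{equation}
The second is $\mu^{k-j}\|f^{(j)}\|_{L^2}\lesssim\mu^k\|f\|_{L^2}+\|f^{(k)}\|_{L^2}$ on $(0,1)$, for $\mu\ge1$ and $0\le j\le k$. Applied to each horizontal Fourier mode, it shows that mixed derivatives need not be estimated:
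\begin{equation}\label{eq:pure}
 E_k(u)\simeq\cE_k(u):=\|\La^{k\sigma}u\|^2+\|\pa_z^ku\|^2,\qquad \|u\|_{X_k}^2\simeq\|u\|^2+\cE_k(u).
\end{equation}
The corresponding dissipation is $\cD_k(u):=\cE_k(\La^\sigma u)\simeq\|\La^\sigma u\|_{X_k}^2$.

The semigroup $S(t)=e^{-\nu t\La^\alpha}$ is convolution in $x\in\R$ with the stable probability density $G$, $\widehat G(\xi)=e^{-|\xi|^\alpha}$, rescaled to width $(\nu t)^{1/\alpha}$. We have $G'\in L^1(\R)$ because $\xi e^{-|\xi|^\alpha}\in H^1(\R)$. Throughout, $Y$ denotes one of the spaces $L^2$, $L^2_zL^\infty_x$, $L^\infty$. Then
\begin{equation}\label{eq:heat}
 \|\pa_xS(t)f\|_Y\lesssim(\nu t)^{-\frac1\alpha}\|f\|_Y,\qquad
 \|\pa_xS(t)f\|_{L^2_zL^\infty_x}\lesssim(\nu t)^{-\frac1{2\alpha}}\|f_x\| .
\end{equation}
The second bound is the Cauchy--Schwarz inequality together with $\sum_{n\ne0}e^{-2\nu t|2\pi n|^\alpha}\lesssim(\nu t)^{-1/\alpha}$.

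\subsection{Fractional Leibniz rules}
Let $\delta_hf(x)=f(x+h)-f(x)$. For $0<s<1$, Parseval's identity gives
\begin{equation}\label{eq:gag}
 \int_\T\La^sf\,\La^sg\dd x=c_s\int_\T\int_\R\frac{\delta_hf\,\delta_hg}{|h|^{1+2s}}\dd h\dd x,\qquad c_s>0 .
\end{equation}

\begin{lemma}
For functions on $\T$ and $s\ge0$,
\begin{align}
 \|\La^s(fg)\|_{L^2_x}&\lesssim\|g\|_{L^\infty_x}\|\La^sf\|_{L^2_x}+\|\La^sg\|_{L^2_x}\|f\|_{L^\infty_x},\label{eq:leib}\\
 \|\La^{\frac12}(fg)\|_{L^2_x}&\lesssim\|g\|_{L^\infty_x}\|\La^{\frac12}f\|_{L^2_x}+\|g_x\|_{L^2_x}\|f\|_{L^2_x}.\label{eq:hardy}
\end{align}
\end{lemma}

\begin{proof}
The first is the usual product estimate in $H^s\cap L^\infty$; see \cite{BOZ} for the torus. For the second, insert $\delta_h(fg)=g(x+h)\delta_hf+f\delta_hg$ into \eqref{eq:gag}. It remains to check that $\int_\R|\delta_hg(x)|^2h^{-2}\dd h\lesssim\|g_x\|_{L^2_x}^2$ for every $x$. On $|h|\le1$ this is Hardy's inequality. On $|h|>1$ it follows from $|\delta_hg|\le\|g_x\|_{L^2_x}$.
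\end{proof}

\subsection{An energy identity}
The next lemma plays no part in the a priori estimates. We need it only for continuity in time and for uniqueness at order $1$. Its proof, by mollification, is in Appendix~\ref{app}.

\begin{lemma}\label{lem:transport}
Let $\alpha\ge1$ and $\cV=L^2(t_0,t_1;L^2_zH^\sigma_x)$. Let $u$ be bounded, with $u(t)\in\HH$ and $u_x\in L^4_tL^2_xL^\infty_z$, and put $w=-\int_0^zu_x$. If $f\in\cV\cap L^\infty_tL^2$, then $u_xf\in\cV'$. If in addition $g:=f_t+(uf)_x+(wf)_z\in\cV'$, then $f\in C([t_0,t_1];L^2)$ and $\ddt\|f\|^2=2\langle g,f\rangle$.
\end{lemma}

\section{Ill-posedness for the supercritical case}\label{sec:super}

In this section we allow $0<\alpha\le1$, so that the argument can be reused in Section~\ref{sec:crit}.

Unstable shear flows are known from \cite{CM,Renardy}; here is a quick verification. Let $U=\tanh(R(z-\frac12))$. By symmetry,
\[
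 \int_0^1(U-i\gamma)^{-2}\dd z=\int_0^1\frac{U^2-\gamma^2}{(U^2+\gamma^2)^2}\dd z .
\]
This is negative at $\gamma=1$, and it is positive at $\gamma=\frac12$ if $R$ is large. Hence it vanishes in between. Multiplying $(U,\gamma)$ by a positive constant gives any prescribed $\gamma$.

Fix any unstable shear flow. For $v(t)\in\HH$ and $a>0$, the function $u=U+av$ solves \eqref{FPE} provided that
\begin{equation}\label{eq:pert}
 v_t=\cL v-aQ(v,v),
\end{equation}
where
\[
 Q(f,g)=\PP\Big(fg_x-g_z\int_0^zf_x\Big),\qquad \cL v=-\PP\Big(Uv_x-U'\int_0^zv_x\Big)-\nu\La^\alpha v .
\]

\subsection{Linear ill-posedness}
The operator $\cL$ acts on the $n$-th horizontal Fourier coefficient as a bounded operator $\cL_n$ on $L^2(0,1)$. The linearized equation is thus solved uniquely, mode by mode. From \eqref{eq:chi} we have $U\chi'-U'\chi=1+i\gamma\chi'$ and $\int_0^1\chi'\dd z=0$. This gives Renardy's growing modes:
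\begin{equation}\label{eq:eig}
 \cL_n\chi'=\lambda_n\chi',\qquad \lambda_n=2\pi\gamma n-\nu(2\pi n)^\alpha,\qquad n\ge1 .
\end{equation}
The assumption $\alpha<1$ is used only to ensure that
\begin{equation}\label{eq:growth}
 \lambda_n\simeq n\quad\text{for large }n .
\end{equation}
The Fourier series $\sum_{n\ge1}n^{-s-1}e^{\lambda_nt}\Re(\chi'e^{2\pi inx})$ solves the linearized equation mode by mode. It belongs to $H^s$ at $t=0$, and by \eqref{eq:growth} its coefficients are unbounded at each $t>0$. The same holds for its stream function, in which $\chi$ replaces $\chi'$.

\subsection{Nonlinear ill-posedness}
Let $O_r=\{z\in\mathbb C:\operatorname{dist}(z,[0,1])<r\}$. Choose $\rho\in(0,1]$ so that $U$ and $\chi$ are holomorphic near $\overline{O_\rho}$. For $0<r\le\rho$ and functions whose Fourier coefficients $\hat f_m(z)$ are holomorphic in $O_r$, set
\[
 |f|_r=\sum_{m\in\Z}e^{r|m|}\sup_{O_r}|\hat f_m|,\qquad [f]_r=|f|_r+|f_x|_r+|f_z|_r .
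\]
The following Cauchy--Kovalevskaya lemma is proved by Nagumo's method \cite{Nagumo}.

\begin{lemma}\label{lem:CK}
There is $T_0>0$ with the following property. If $0<a\le1$ and $v_0\in\HH$ is real with $[v_0]_\rho\le1$, then \eqref{eq:pert} has a real-analytic solution on $[0,T_0]$ with $v(0)=v_0$, $v(t)\in\HH$ and $[v(t)]_{\rho/2}\le2$.
\end{lemma}

\begin{proof}
The norm $|\cdot|_r$ is submultiplicative, and $\PP$ and $\int_0^z$ are bounded for it. Since $\alpha\le1$, we have $|\La^\alpha f|_r\le|f_x|_r$. Cauchy's estimate gives $[f]_{r'}\lesssim|f|_r/(r-r')$ for $r'<r$. So there is $K=K(U,\rho,\nu)$ with
\[
 [\cL f]_{r'}\le\frac{K[f]_r}{r-r'},\qquad [Q(f,g)]_{r'}\le\frac{K[f]_r[g]_r}{r-r'} .
\]
Define $v=\sum_jt^jv_j$ by $(j+1)v_{j+1}=\cL v_j-a\sum_{l=0}^jQ(v_l,v_{j-l})$. Each $v_j$ is real and lies in $\HH$. Let $N_j=\sup_{0<r<\rho}(\rho-r)^j[v_j]_r$. Choosing $r-r'=(\rho-r')/(j+2)$ gives
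\[
 N_{j+1}\le K\Big(\frac{j+2}{j+1}\Big)^{j+1}\Big(N_j+\sum_{l=0}^jN_lN_{j-l}\Big)\le eK\Big(N_j+\sum_{l=0}^jN_lN_{j-l}\Big).
\]
The Catalan numbers satisfy $c_0=1$, $c_{j+1}=\sum_lc_lc_{j-l}$ and $c_j\le4^j$. By induction, $N_j\le(2eK)^jc_j\le(8eK)^j$. Thus $T_0=\rho/(32eK)$ will do.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ill}]
Apply Lemma~\ref{lem:CK} to $v_0=b_n\Re(\chi'e^{2\pi inx})$, where $b_n>0$ is chosen so that $[v_0]_\rho=1$. In particular $b_n\lesssim e^{-\rho n}$. By \eqref{eq:eig}, the $n$-th Fourier coefficient of the solution is
\[
 \hat v_n(t)=\tfrac12b_ne^{\lambda_nt}\chi'-a\int_0^te^{(t-\tau)\cL_n}\widehat{Q(v,v)}_n(\tau)\dd\tau .
\]
For fixed $n$, the integral is bounded in $L^2(0,1)$ uniformly in $a\le1$ and $t\le T_0$. So we can choose $a$, depending on $n$, so small that
\[
 \|v_z(t)\|\ge\|v(t)\|\ge\tfrac14b_ne^{\lambda_nt}\|\chi'\|_{L^2}\qquad\text{on }[0,T_0].
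\]
Put $u_n=U+av$, $a_n=ab_n$ and $t_n=(s+1)\lambda_n^{-1}\log n$. Then $u_n(0)\to U$ in $C^\infty$, and $t_n\le T_0$ for large $n$. Since $\|\pa_zv_0\|_{H^s}\lesssim b_nn^s$, the quotient in \eqref{eq:ill} is at least a constant times
\[
 n^{-s}\Big(\int_0^{t_n}e^{2\lambda_nt}\dd t\Big)^{1/2}\simeq n^{1/2}.\qedhere
\]
\end{proof}

\section{Well-posedness for the subcritical case}\label{sec:sub}

We now prove Theorem~\ref{thm:main}(b). Sections~\ref{sec:reg}--\ref{sec:uniq} give the complete proof for classical and smooth solutions. Section~\ref{sec:strong} adds uniqueness for strong solutions.

\subsection{Hydrostatic vorticity and maximum principle}\label{sec:reg}
Let $1\le\alpha\le2$. Differentiating \eqref{eq:proj} in $z$ gives $\omega_t+u\omega_x+w\omega_z+\nu\La^\alpha\omega=0$. We construct solutions by mollifying the drift, in the manner of Leray. Let $J$ be convolution in $x$ with a smooth even probability density, and consider
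\begin{equation}\label{eq:reg}
 \omega_t+(Ju)\omega_x+(Jw)\omega_z+\nu\La^\alpha\omega=0,\qquad u=\cI\omega,\qquad w=-\int_0^zu_x .
\end{equation}

\begin{lemma}\label{lem:reg}
For $\omega(0)\in C^\infty(\overline\Omega)$, equation \eqref{eq:reg} has a global smooth solution, and $\|\omega(t)\|_{L^\infty}\le\|\omega(0)\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $J$. The drift $b[\omega]=(Ju,Jw)$ is linear in $\omega$, divergence free and tangent to $\pa\Omega$. It satisfies $\|b[\omega]\|_{W^{1,\infty}}\lesssim\|\omega\|_{L^\infty}$ and $\|b[\omega]\|_{H^{m+1}}\lesssim\|\omega\|_{H^m}$. Starting from $\omega^0=\omega(0)$, solve the linear problems
\[
 \omega^{n+1}_t+b[\omega^n]\cdot\nabla\omega^{n+1}+\nu\La^\alpha\omega^{n+1}=0,\qquad\omega^{n+1}(0)=\omega(0).
\]
Each has a smooth solution bounded by $\|\omega(0)\|_{L^\infty}$. To see this standard fact, replace $\nu\La^\alpha$ by the bounded operator $(1-S(\theta))/\theta$, integrate along characteristics, and let $\theta\to0$. The supremum does not increase because $S(\theta)$ is an average. The $H^m$ bounds are uniform in $\theta$ because $1-S(\theta)$ is nonnegative on $L^2$ and commutes with derivatives.

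Inequality \eqref{eq:moser}, applied to $\nabla b[\omega^n]$ and $\omega^{n+1}$, gives $\ddt\|\omega^{n+1}\|_{H^m}\le C(\|\omega^{n+1}\|_{H^m}+\|\omega^n\|_{H^m})$ with $C$ independent of $n$. By induction, $\|\omega^n(t)\|_{H^m}\le e^{2Ct}\|\omega(0)\|_{H^m}$. Finally,
\[
 \ddt\|\omega^{n+1}-\omega^n\|\lesssim\|\nabla\omega^n\|_{L^\infty}\|\omega^n-\omega^{n-1}\| .
\]
So the iterates converge on every bounded time interval, in $L^2$ and hence in every $H^m$.
\end{proof}

The transport term in \eqref{eq:reg} equals $\pa_z(u_xJu+\omega Jw)+\omega Ju_x-u_xJ\omega$. Applying $\cI$, we obtain
\begin{equation}\label{eq:vel}
 u_t+\nu\La^\alpha u=-B(\omega,u_x),\qquad
 B(g,f):=\PP\Big(f\,J\cI g-g\,J\!\int_0^zf\Big)+\cI\big(g\,Jf-f\,Jg\big).
\end{equation}
For $J=\mathrm{Id}$ this is \eqref{eq:proj}. The following bounds hold uniformly in $J$, including $J=\mathrm{Id}$:
\begin{align}
 \|B(g,f)\|_Y&\lesssim\|g\|_{L^\infty}\|f\|_Y,\label{eq:B1}\\
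 \|\La^sB(g,f)\|&\lesssim\|g\|_{L^\infty}\|\La^sf\|+\|\La^sg\|\,\|f\|_{L^2_zL^\infty_x},\label{eq:B2}\\
 \|\La^{\frac12}B(g,f)\|&\lesssim\|g\|_{L^\infty}\|\La^{\frac12}f\|+\|g_x\|\,\|f\|.\label{eq:B3}
\end{align}
The first is immediate, since $J$ is an average of translations. For the others, apply \eqref{eq:leib} or \eqref{eq:hardy} at fixed $z$. In each of the four products in $B$, either one factor or the whole product is integrated in $z$. By the Cauchy--Schwarz inequality, both factors can therefore be measured in $L^2_z$.

\subsection{The Lipschitz bound}
This is the main step.

\begin{proposition}\label{prop:lip}
Let $1<\alpha\le2$, and let $J$ be a mollifier as above or the identity. Suppose that $u\in C([0,T];\HH)$ solves \eqref{eq:vel}, with $u(0)=u_0$, $u_x\in L^2(0,T;L^2)$ and $|\omega|\le M$. Then
\begin{equation}\label{eq:lip}
 \int_0^T\|u_x\|_{L^\infty}\dd t\le C,\qquad \int_0^T\|u_x\|_{L^2_zL^\infty_x}^2\dd t\le C\|\pa_xu_0\|^2,
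\end{equation}
where $C=C(\alpha,\nu,M,T)$. Moreover, $u_x$ is bounded on $(t_0,T)\times\Omega$ for every $t_0>0$.
\end{proposition}

\begin{proof}
Regard $\omega$ as given. Duhamel's formula is then a linear equation for $u_x$:
\[
 u_x=\pa_xS(t)u_0+\cK u_x,\qquad \cK f(t):=-\int_0^t\pa_xS(t-\tau)B(\omega(\tau),f(\tau))\dd\tau .
\]
For $1\le p\le\infty$, give $L^p(0,T;Y)$ the norm $\|e^{-\kappa t}f\|_{L^p(0,T;Y)}$. By \eqref{eq:heat}, \eqref{eq:B1} and Young's convolution inequality, the operator norm of $\cK$ is at most
\[
 CM\int_0^\infty e^{-\kappa t}(\nu t)^{-\frac1\alpha}\dd t=CM\,\Gamma(1-\tfrac1\alpha)\,\nu^{-\frac1\alpha}\kappa^{\frac1\alpha-1}.
\]
Choose $\kappa$ so that this is at most $\frac12$. The case $p=2$, $Y=L^2$ shows that $u_x=\sum_{j\ge0}\cK^j\pa_xS(\cdot)u_0$. Summing the same series in the other norms gives
\[
 \|u_x\|_{L^p(0,T;Y)}\le2e^{\kappa T}\|\pa_xS(\cdot)u_0\|_{L^p(0,T;Y)} .
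\]
Now take $(p,Y)=(1,L^\infty)$ and $(2,L^2_zL^\infty_x)$, and use \eqref{eq:heat} and $|u_0|\le M$. This proves \eqref{eq:lip}. For the last assertion, restart at a time in $(0,t_0)$ at which $u_x\in L^\infty$, and take $(p,Y)=(\infty,L^\infty)$.
\end{proof}

\subsection{Energy estimates at all levels}

\begin{proposition}\label{prop:energy}
Let $1<\alpha\le2$ and $k\ge1$. A smooth solution of \eqref{eq:reg} with $|\omega|\le M$ satisfies
\begin{equation}\label{eq:bound}
 \sup_{0\le t\le T}\cE_k(u)+\int_0^T\cD_k(u)\dd t\le C,
\end{equation}
where $C$ depends only on $\alpha,\nu,k,M,T$ and an upper bound for $\cE_k(u(0))$.
\end{proposition}

\begin{proof}
Write $\cE=\cE_k(u)$ and $\cD=\cD_k(u)$. Pairing \eqref{eq:vel} with $\La^{2k\sigma}u$ gives
\begin{equation}\label{eq:hor}
 \frac12\ddt\|\La^{k\sigma}u\|^2+\nu\|\La^{(k+1)\sigma}u\|^2\le\cD^{\frac12}\|\La^{(k-1)\sigma}B(\omega,u_x)\| .
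\end{equation}
Since $k\sigma\le(k-1)\sigma+1<(k+1)\sigma$, interpolation gives $\|\La^{(k-1)\sigma}u_x\|\le\cE^{1-\frac1\alpha}\cD^{\frac1\alpha-\frac12}$. Also $\|\La^{(k-1)\sigma}\omega\|\lesssim\cE^{\frac12}$ by \eqref{eq:pure}. By \eqref{eq:B2}, the right side of \eqref{eq:hor} is therefore at most a constant times
\begin{equation}\label{eq:R1}
 M\cE^{1-\frac1\alpha}\cD^{\frac1\alpha}+\|u_x\|_{L^2_zL^\infty_x}\cE^{\frac12}\cD^{\frac12}.
\end{equation}

Next apply $\pa_z^{k-1}$ to \eqref{eq:reg} and pair with $\pa_z^{k-1}\omega=\pa_z^ku$. The drift is divergence free and tangent to $\pa\Omega$, so
\begin{equation}\label{eq:ver}
 \frac12\ddt\|\pa_z^ku\|^2+\nu\|\La^\sigma\pa_z^ku\|^2
 =\sum_{l=1}^{k-1}\binom{k-1}{l}\int_\Omega\big(\pa_z^{l-1}Ju_x\,\pa_z^{k-l}\omega-\pa_z^{l-1}J\omega\,\pa_z^{k-l}u_x\big)\pa_z^ku .
\end{equation}
Each product in the bracket shares $k-1$ vertical derivatives between $\omega$ and $u_x$. Since $2\sigma\ge1$, \eqref{eq:pure} gives $\|u_x\|_{L^2_xH^{k-1}_z}\lesssim\cD^{\frac12}$. It also gives $\|\omega\|_{L^2_xH_z^{k-1}}\lesssim M+\cE^{\frac12}$. By \eqref{eq:moser} in the variable $z$, the right side of \eqref{eq:ver} is at most a constant times
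\begin{equation}\label{eq:R2}
 \big(M\cD^{\frac12}+\|u_x\|_{L^\infty}(M+\cE^{\frac12})\big)\cE^{\frac12}.
\end{equation}

Adding the two estimates and applying Young's inequality to \eqref{eq:R1} and \eqref{eq:R2}, we find
\[
 \ddt\cE+\nu\cD\le C\big(1+\|u_x\|_{L^\infty}+\|u_x\|_{L^2_zL^\infty_x}^2\big)(1+\cE).
\]
If $k\ge2$, then $\|u_x(0)\|^2\le\cE(0)$, and \eqref{eq:lip} bounds the time integral of the coefficient. If $k=1$, the norms of $u_x$ can be dropped from the coefficient: the sum in \eqref{eq:ver} is empty, and \eqref{eq:B1} removes the second term of \eqref{eq:R1}. In both cases Gr\"onwall's inequality gives \eqref{eq:bound}.
\end{proof}

\subsection{Global existence}\label{sec:exist}
Let $u_0\in X_k$ and $M=\|\omega_0\|_{L^\infty}<\infty$. Let $\eta_\eps$ be a standard mollifier on $\R^2$ supported in the ball of radius $\eps/2$, and put
\[
 u_0^\eps=\PP\big[(\eta_\eps*u_0)(x,\eps+(1-2\eps)z)\big]\in C^\infty(\overline\Omega)\cap\HH .
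\]
Then $u_0^\eps\to u_0$ in $L^2$, $|\pa_zu_0^\eps|\le M$ and $\cE_k(u_0^\eps)\le(1-2\eps)^{-1}\cE_k(u_0)$. Let $u^\eps$ be the solution from Lemma~\ref{lem:reg} with this datum, where $J=J_\eps$ is an approximate identity. It satisfies $|\omega^\eps|\le M$ and \eqref{eq:bound}, uniformly in $\eps$.

By \eqref{eq:vel} and \eqref{eq:B1}, $u_t^\eps$ is bounded in $L^2_tL^2$, so $u^\eps$ is bounded in $H^1((0,T)\times\Omega)$. A subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2$. The limit lies in $C([0,T];\HH)$, has $u(0)=u_0$, and inherits the bounds. Since $(k+1)\sigma>1$, interpolation gives $u_x^\eps\to u_x$ strongly in $L^2_tL^2$, and hence also $J_\eps u^\eps_x\to u_x$. Both $\omega^\eps$ and $J_\eps\omega^\eps$ converge to $\omega$ weakly-$*$ in $L^\infty$. Every product in $B$ thus passes to the limit, and $u$ solves \eqref{eq:proj}.

For $k\ge2$ it remains to show that $u\in C([0,T];X_2)$. By \eqref{eq:pure} we need only consider $\La^\alpha u$ and $f=\omega_z$. Both lie in $\cV\cap L^\infty_tL^2$. By \eqref{eq:B2} and \eqref{eq:lip}, $\La^\sigma B(\omega,u_x)\in L^2_tL^2$, so $\pa_t\La^\alpha u\in\cV'$. Differentiating \eqref{eq:proj} twice in $z$ gives
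\[
 f_t+(uf)_x+(wf)_z=u_xf-\omega\omega_x-\nu\La^\alpha f ,
\]
and $u_x\in L^4_tL^2_xL^\infty_z$ by \eqref{eq:vert}. Lemma~\ref{lem:transport}, with zero drift for $\La^\alpha u$ and with drift $(u,w)$ for $f$, shows that both are continuous in $L^2$. So $u$ is a solution of order $k$.

\subsection{Uniqueness of classical solutions}\label{sec:uniq}
Let $1\le\alpha\le2$, and let $u_1,u_2$ be strong solutions. Put
\[
 v=u_1-u_2,\qquad\phi=\int_0^zv,\qquad q=-\int_0^1(u_1+u_2)v\dd z .
\]
Subtracting the equations gives, for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$,
\begin{equation}\label{eq:diff}
 v_t+u_iv_x+w_iv_z+\nu\La^\alpha v=R_j:=-v\,\pa_xu_j+\omega_j\phi_x-q_x .
\end{equation}
The function $v$ is bounded and lies in $H^1((0,T)\times\Omega)$, so we may pair with it. As $v\in\HH$, the pressure drops out:
\begin{equation}\label{eq:diffE}
 \frac12\ddt\|v\|^2+\nu\|\La^\sigma v\|^2=\int_\Omega R_2v=\int_\Omega\big(2u_2v\,v_x+\omega_2v\,\phi_x\big).
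\end{equation}
Suppose now that $u_2$ is classical, so that $\pa_x\omega_2\in L^2_tL^2$, and let $|\omega_2|\le M$. At each $z$, use $|\int_\T fg_x\dd x|\le\|\La^{\frac12}f\|_{L^2_x}\|\La^{\frac12}g\|_{L^2_x}$ and then \eqref{eq:hardy}. Since $\|\pa_xu_2\|_{L^\infty_zL^2_x}\le\|\pa_x\omega_2\|$ and $\|\La^{\frac12}\phi\|_{L^\infty_zL^2_x}\le\|\La^{\frac12}v\|$, we obtain
\begin{equation}\label{eq:uniq}
 \frac12\ddt\|v\|^2+\nu\|\La^\sigma v\|^2\le C_1\|\La^{\frac12}v\|\big(M\|\La^{\frac12}v\|+\|\pa_x\omega_2\|\|v\|\big)
\end{equation}
with an absolute constant $C_1$. For $\alpha>1$, interpolation and Young's inequality give $\ddt\|v\|^2\le C(1+\|\pa_x\omega_2\|^2)\|v\|^2$. Uniqueness and Lipschitz dependence follow, and Theorem~\ref{thm:main}(b) is proved for all $k\ge2$.

\subsection{Uniqueness of strong solutions}\label{sec:strong}
For $k=1$ we do not control $\pa_x\omega_2$, so the Leibniz rule no longer bounds $\omega_2v$ in \eqref{eq:diffE}. Instead we include $\omega_1v$ and $\omega_2v$ in the energy, where they produce their own dissipation. This use of a bounded weight is in the spirit of Alinhac's ghost weight \cite{Alinhac}.

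\begin{proposition}
Let $1<\alpha\le2$, and let $u_1,u_2$ be strong solutions on $[0,T]$ with $|\omega_i|\le M$, where $M>0$. Then $\|v(t)\|\le C\|v(0)\|$ on $[0,T]$, where $C$ depends only on $\alpha,\nu,M,T$ and a bound for $\|\pa_xu_i\|_{L^2_tL^2}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lip}, the function $A=1+\sum_{i=1}^2(\|\pa_xu_i\|_{L^\infty}+\|\pa_xu_i\|^2)$ is integrable on $(0,T)$. If $\alpha=2$, it suffices to insert $\int_\Omega R_2v\le A\|v\|^2+M\|v_x\|\|v\|$ into \eqref{eq:diffE}.

Let $\alpha<2$. We work on $[t_0,T]$ with $t_0>0$, where $u_1$, $u_2$ and $v$ are Lipschitz in space, uniformly in time. In particular, multiplication by $v$ preserves $\cV$ and $\cV'$. Put $f_i=\omega_iv$. Test the equation $\pa_t\omega_i+(u_i\omega_i)_x+(w_i\omega_i)_z=-\nu\La^\alpha\omega_i$ with $v$ times a test function, which is allowed because $v\in H^1$ in space and time. By \eqref{eq:diff},
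\[
 \pa_tf_i+(u_if_i)_x+(w_if_i)_z=\omega_iR_j-\nu\big(\omega_i\La^\alpha v+v\La^\alpha\omega_i\big)\in\cV' .
\]
Lemma~\ref{lem:transport} lets us pair this with $f_i$. For the dissipative terms we use \eqref{eq:gag} and the following algebraic identity, in which $\omega_i^h=\omega_i(x+h,z)$:
\begin{align*}
 \delta_hv\,\delta_h(\omega_i^2v)+\delta_h\omega_i\,\delta_h(\omega_iv^2)
 &=(\delta_hf_i)^2+(\omega_i+\omega_i^h)\,\delta_hf_i\,\delta_hv-2\omega_i\omega_i^h(\delta_hv)^2\\
 &\ge\tfrac12(\delta_hf_i)^2-4M^2(\delta_hv)^2 .
\end{align*}
The result is
\[
 \ddt\|f_i\|^2+\nu\|\La^\sigma f_i\|^2\le8\nu M^2\|\La^\sigma v\|^2+2\int_\Omega\omega_i^2vR_j .
\]
Sum over $i$ and add $32M^2$ times \eqref{eq:diffE}. The vector $F=(4Mv,f_1,f_2)$ then satisfies
\begin{equation}\label{eq:F}
 \ddt\|F\|^2+\nu\|\La^\sigma F\|^2\le2\int_\Omega(16M^2+\omega_1^2)vR_2+2\int_\Omega\omega_2^2vR_1 .
\end{equation}

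The right side is a sum of integrals of $gv^2\pa_xu_j$, $gv\phi_x$ and $gvq_x$, where $g$ stands for polynomials in $\omega_1,\omega_2$. Since $v\,\delta_h\omega_i=\delta_hf_i-\omega_i^h\delta_hv$, we have $|\delta_h(gv)|\lesssim|\delta_hF|$, and hence $\|\La^{\frac12}(gv)\|\lesssim\|\La^{\frac12}F\|$. Also $\|\La^{\frac12}\phi\|\le\|\La^{\frac12}v\|$, and \eqref{eq:hardy} gives $\|\La^{\frac12}q\|\lesssim\|\La^{\frac12}v\|+A^{\frac12}\|v\|$. So the right side of \eqref{eq:F} is at most $C\|\La^{\frac12}F\|^2+CA\|F\|^2$.

As $\sigma>\frac12$, interpolation gives $\ddt\|F\|^2\le CA\|F\|^2$, with $C$ independent of $t_0$. Apply Gr\"onwall's inequality, use $\|F\|\simeq\|v\|$, and let $t_0\to0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(b).

\section{The critical case}\label{sec:crit}

Let $\alpha=1$.

\subsection{Ill-posedness for large initial data}\label{sec:critill}
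Now \eqref{eq:eig} reads $\lambda_n=2\pi(\gamma-\nu)n$. Thus \eqref{eq:growth} holds when $\gamma>\nu$, and Section~\ref{sec:super} applies unchanged. This completes the proof of Theorem~\ref{thm:main}(a). Since $\gamma$ scales with $U$, the condition $\gamma>\nu$ holds for every sufficiently large multiple of an unstable shear flow.

\subsection{Well-posedness for small initial data}\label{sec:critwell}
Consider the approximate solutions of Section~\ref{sec:exist}, with $k=2$ and $M=\|\omega_0\|_{L^\infty}$, and omit the index $\eps$. Here
\[
 \cE=\|u_x\|^2+\|\omega_z\|^2,\qquad\cD=\|\La^{\frac32}u\|^2+\|\La^{\frac12}\omega_z\|^2,
\]
and $\|\omega_x\|^2\lesssim\cD$ by \eqref{eq:pure}. By \eqref{eq:B3}, the right side of \eqref{eq:hor} is at most $C(M+\cE^{\frac12})\cD$.

The right side of \eqref{eq:ver} has two terms. By \eqref{eq:hardy} and \eqref{eq:vert}, the first satisfies
\[
 \int_\Omega(Ju_x)\omega_z^2=-2\int_\Omega(Ju)\omega_z\,\pa_x\omega_z
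 \lesssim\big(M\|\La^{\frac12}\omega_z\|+\|\omega_x\|\|\omega_z\|\big)\|\La^{\frac12}\omega_z\|\lesssim(M+\cE^{\frac12})\cD .
\]
In the second, $(J\omega)\omega_x$ has zero horizontal mean, because $J\pa_x$ is skew-adjoint. We may therefore subtract from $\omega_z$ its horizontal mean, which gives
\[
 \Big|\int_\Omega(J\omega)\omega_x\omega_z\Big|\le M\|\omega_x\|\|\La^{\frac12}\omega_z\|\lesssim M\cD .
\]
Altogether, with an absolute constant $C_2$,
\begin{equation}\label{eq:small}
 \frac12\ddt\cE+\nu\cD\le C_2(M+\cE^{\frac12})\cD .
\end{equation}

Take $c=1/(4\max\{C_1,C_2\})$. For small $\eps$, we have $C_2(M+\cE^{1/2})\le\nu/2$ at $t=0$. By continuity, $\cE$ is nonincreasing and $\ddt\cE+\nu\cD\le0$ for all time. This is \eqref{eq:bound} for $k=2$. The argument of Section~\ref{sec:exist} now produces a classical solution with $|\omega|\le M$; the only change is that \eqref{eq:B3} replaces \eqref{eq:B2} and \eqref{eq:lip} in the proof of continuity.

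Take this solution as $u_2$ in \eqref{eq:uniq}. Since $C_1M\le\nu/4$, we get $\ddt\|v\|^2\le C\|\pa_x\omega_2\|^2\|v\|^2$. Uniqueness and Lipschitz dependence follow, and Theorem~\ref{thm:main}(c) is proved.

\begin{remark}
Inequality \eqref{eq:small} also holds for $1<\alpha\le2$, with $\cE=\cE_2$, $\cD=\cD_2$ and $C_2$ depending on $\alpha$. The vertical estimate is the same. For the horizontal one, use \eqref{eq:B2} and $\|u_x\|_{L^2_zL^\infty_x}\lesssim\|\La^{3\sigma}u\|$. So small classical solutions satisfy $\cE_2(u(t))\le\cE_2(u_0)$ for all time, throughout the range $1\le\alpha\le2$.
\end{remark}

\appendix

\section{The energy identity for the transport equation}\label{app}

We prove Lemma~\ref{lem:transport} by the method of DiPerna and Lions \cite{DL}, using two classical facts.
\begin{itemize}
\item If $f\in\cV$ and $f_t\in\cV'$, then $f$ is continuous in $L^2$ and $\ddt\|f\|^2=2\langle f_t,f\rangle$ \cite[Chapter III, Lemma 1.2]{Temam}.
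\item Let $w$ be Lipschitz on $\R$, let $f\in L^2(\R)$, and let a superscript $\eps$ denote mollification. Then $r_\eps=(wf^\eps-(wf)^\eps)'$ satisfies $\|r_\eps\|_{L^2}\lesssim\|w'\|_{L^\infty}\|f\|_{L^2}$, and $r_\eps\to0$ in $L^2$. This is Friedrichs' lemma \cite[Lemma 2.3]{Lions}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Recall that $\|f\|_{L^4_x}^2\lesssim\|f\|_{L^2_x}\|f\|_{H^{1/2}_x}$. With Minkowski's inequality, this gives $f\in L^4_tL^4_xL^2_z$ and, by duality, $L^2_tL^{4/3}_xL^2_z\subset\cV'$. By H\"older's inequality,
\begin{equation}\label{eq:dom}
 \|u_x\|_{L^\infty_z}\|f\|_{L^2_z}\in L^2_tL^{4/3}_x ,
\end{equation}
so $u_xf\in\cV'$. By \eqref{eq:hardy} we also have $(uf)_x\in\cV'$, and $2\langle(uf)_x,f\rangle=\int_\Omega u_xf^2$ by density.

Put $\tilde g=g-(uf)_x$, so that $f_t+(wf)_z=\tilde g\in\cV'$. Extend $f$, $w$ and $\tilde g$ by zero to $z\in\R$. The equation persists: since $|w|\le\|u_x\|_{L^\infty_z}\min\{z,1-z\}$, the error made by cutting off a test function near $z=0,1$ tends to zero. Mollifying in $z$ gives
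\[
 f_t^\eps+(wf^\eps)_z=\tilde g^\eps+r_\eps .
\]
By Friedrichs' lemma, \eqref{eq:dom} and dominated convergence, $r_\eps\to0$ and $w_zf^\eps\to w_zf$ in $\cV'$. Also $f^\eps\to f$ in $\cV$ and $\tilde g^\eps\to\tilde g$ in $\cV'$. For fixed $\eps$, \eqref{eq:dom} gives $(wf^\eps)_z\in\cV'$. Hence $f_t^\eps\in\cV'$, and
\[
 \ddt\|f^\eps\|^2=\langle2\tilde g^\eps+2r_\eps-w_zf^\eps,f^\eps\rangle .
\]
The same identity for $f^\eps-f^{\eps'}$ shows that $\|f^\eps-f^{\eps'}\|^2\to0$ in $W^{1,1}(t_0,t_1)$, hence uniformly, as $\eps,\eps'\to0$. Thus $f\in C([t_0,t_1];L^2)$, and in the limit
\[
 \ddt\|f\|^2=2\langle g,f\rangle-\int_\Omega(u_x+w_z)f^2=2\langle g,f\rangle .\qedhere
\]
\end{proof}

\end{document}
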